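# Waiting and sojourn times in a multi-server priority queue with class-dependent service

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact analysis of a queue with several servers, any number of priority classes and class-dependent phase-type service times. The difficulty is that the classes cannot be merged and the work in the system depends on the order of service. Earlier exact results assume one server, a common service rate, or two priority levels. For non-preemptive priorities we show that the joint queue-length generating function is an ordered product of matrix factors, one for each class. This yields the waiting time transforms, a multi-server version of Cobham's formula, and the waiting time transforms under accumulating priorities. We then allow preemption, feedback and Markovian arrivals. A tensor product construction turns the nested matrix generating functions of this model into one finite polynomial system. Consequently the queue-length and sojourn time transforms are algebraic, and the sojourn time tail is asymptotic to a constant times $t^{\alpha}e^{-\gamma t}$, with $\alpha$ rational.

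**AMS subject classifications.** 60K25, 90B22, 60J27.

## 1 Introduction

A pool of $c$ identical servers attends $K$ classes of customers. Class $k$ arrives in a Poisson stream of rate $\lambda_k>0$ and has phase-type service times with mean $\beta_k$. A server that becomes free takes the longest-waiting customer of the smallest class index present in the queue. We write $\sigma_k=\sum_{l\le k}\lambda_l\beta_l$ and assume that $\rho=\sigma_K<c$. Our goal is the stationary distribution of the queue lengths and of the waiting and sojourn times. The state space is infinite in $K$ directions. Moreover, a waiting customer is overtaken by later arrivals, and these change the mix of classes in service and hence the speed at which the queue moves.

When all classes have the same exponential service time, the mean waiting times were found by Cobham [2], their distributions by Davis [3], and the joint queue-length distribution by Zuk and Kirszenblat [28]. With one server, any number of classes with different service times can be handled [24, 26]. With several servers and different service times, the exact results that we know of stop at two priority levels. See Gail, Hantler and Taylor [5] and also [9, 23] for non-preemptive priorities, [6, 21, 27] for preemptive priorities, and [11] for a recent finite-capacity model. For more than two preemptive classes with phase-type service, Harchol-Balter et al. [8] give an approximation based on matching moments of busy periods.

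Two related models meet the same obstacle. In Kleinrock's accumulating priority queue [12], the waiting time distributions are known for one server [25], and for several exponential servers whose rates do not depend on the class [16, 22]. For Klimov's feedback model [13] and the Gittins policy with several servers, the available results are bounds and heavy-traffic limits [7, 19].

In Section 2 we solve the non-preemptive model for all $c$ and $K$, and deduce the solution of the accumulating priority queue with class-dependent service. The classes are eliminated one at a time, by evaluating a power series at a matrix. This operation underlies Neuts's theory of $M/G/1$-type chains [18]. Under the name *matrix generating function*, Adan and D'Auria [1] used it to reduce a sojourn time that depends on future arrivals to finite matrix equations.

In Section 3 we add preemption, feedback and Markovian arrivals. This covers the model of [8], Klimov's model with $c$ servers, and every fixed priority order on the phases of phase-type jobs. The main step replaces $K$ nested, non-commuting substitutions by a single substitution of $K$ commuting matrices. Tensor products were used for a related purpose in program analysis by Lal et al. [14].

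## 2 Model with non-preemptive priorities

A *configuration* $i$ lists the classes and phases of the $|i|$ customers in service. It is *full* if $|i|=c$. The state of the system is $(i,n)$, where $n_k$ is the number of waiting class $k$ customers. We discard phases that cannot occur. By Lemma A.1 in the appendix the chain is positive recurrent, and the passage times below have exponential moments. Stationary waiting and sojourn times are understood as long-run distributions over customers.

All matrices in this section are indexed by the full configurations, and $\mathbf 1$ is the column of ones.

- $S$ contains the rates of phase changes. Its diagonal is minus the total rate of phase changes and completions.
- $\mu=-S\mathbf 1$ is the column of completion rates.
- $B_k$ contains the rates of a completion followed by the start of a class $k$ service. Thus $B_k\mathbf 1=\mu$.

Let $\tau_k$ be the first time at which no customer of the classes $1,\dots,k$ is waiting, and let $e_l$ be the $l$th unit vector. For $l\le k$ and $\operatorname{Re}s\ge0$ define
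$$
H_{k,l}(s)_{ij}=\mathbb E_{(i,e_l)}\big[e^{-s\tau_k};\ \text{the configuration at }\tau_k\text{ is }j\big],\qquad G_k(s)=H_{k,k}(s),
$$
$$
U_k(s)=S-sI-\sum_{l\le k}\lambda_l\big(I-H_{k,l}(s)\big). \tag{1}
$$
In particular $U_0(s)=S-sI$ and $U_k(0)\mathbf 1=-\mu$.

Until $\tau_k$ no customer of a class $l>k$ starts service, so these classes accumulate as independent Poisson streams. Marking their arrivals by variables $z_l$ therefore amounts to adding
$$
s_k=\sum_{l>k}\lambda_l(1-z_l)
$$
to the argument $s$.

For a series $F(z)=\sum_hF_hz^h$ with matrix coefficients, we write $F\langle Z\rangle=\sum_hF_hZ^h$ for its matrix generating function. The next lemma determines $U_1,\dots,U_K$ successively. Its proof is in Appendix A.

**Lemma 2.1.** *Fix $s\ge0$ and let $F(z)=U_{k-1}(s+\lambda_k(1-z))$. Then $G_k(s)$ is the minimal non-negative solution of*
$$
F\langle G\rangle\,G+B_k=0, \tag{2}
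$$
*and $U_k(s)=F\langle G_k(s)\rangle$.*

Let $\pi_n$ be the row vector of stationary probabilities of the states $(i,n)$ with $i$ full. We first find $\pi_0$. Observed only while nobody waits, the system is a finite irreducible Markov chain. Its generator is the corresponding block of the original generator, except that the part from full to full configurations is replaced by $U_K(0)$. This fixes the probabilities $\pi(i,0)$ up to a constant. Since the mean number of busy servers is $\rho$, the constant follows from
$$
\sum_i(c-|i|)\,\pi(i,0)=c-\rho .
$$
Hence $\pi_0$ is known, and so is the probability $P_b=1-\sum_{|i|<c}\pi(i,0)$ that all servers are busy.

For $z\in[0,1]^K$ put
$$
\Pi_k(z)=\sum_{n:\ n_1=\dots=n_k=0}\pi_nz^n,\qquad p_k(z)=\frac{\Pi_{k-1}(z)-\Pi_k(z)}{z_k}.
$$
Thus $\Pi_K=\pi_0$, and $\Pi_0$ is the joint generating function that we seek. The power series $p_k$ describes the states in which class $k$ is next in line, with the first customer in line removed.

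**Theorem 2.2.** *For $k=1,\dots,K$,*
$$
\Pi_{k-1}(z)\big(z_kU_{k-1}(s_{k-1})+B_k\big)=\Pi_k(z)\big(z_kU_k(s_k)+B_k\big). \tag{3}
$$
*For fixed $z_{k+1},\dots,z_K$, the matrix on the left is invertible except at isolated $z_k\in[0,1)$. Hence*
$$
\Pi_0(z)=\pi_0\,J_K(z)J_{K-1}(z)\cdots J_1(z), \tag{4}
$$
*where $J_k(z)=\big(z_kU_k(s_k)+B_k\big)\big(z_kU_{k-1}(s_{k-1})+B_k\big)^{-1}$, and the exceptional points are covered by continuity.*

*Proof.* Fix $0\le k\le K$ and observe the chain only while $n_1=\dots=n_k=0$. The restriction of the stationary distribution is invariant for this censored chain. From a full configuration it makes the following moves.

- Phases change according to $S$.
- An arrival of class $l>k$ multiplies $z^n$ by $z_l$.
- An arrival of class $l\le k$ starts an unobserved excursion, whose effect has generating function $H_{k,l}(s_k)$.
- A completion, when class $l>k$ is next in line, acts as $B_l/z_l$.

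Multiply the balance equations of the full states by $z^n$ and sum. By (1),
$$
\Pi_k(z)\,U_k(s_k)+\sum_{l>k}p_l(z)B_l+\eta=0 .
$$
Here $\eta$ is the flow from configurations with $c-1$ busy servers, which does not depend on $k$. Subtracting the equations for $k-1$ and $k$ gives
$$
\Pi_{k-1}U_{k-1}(s_{k-1})+p_kB_k=\Pi_kU_k(s_k). \tag{5}
$$
Multiplying by $z_k$ and using $z_kp_k=\Pi_{k-1}-\Pi_k$ proves (3).

For the invertibility put $z_k=1-s/\lambda_k$. The matrix becomes $(1-s/\lambda_k)U_{k-1}(s_k+s)+B_k$. It is analytic for $\operatorname{Re}s>0$, and by (1) it is asymptotic to $s^2I/\lambda_k$ as $s\to\infty$. So the zeros of its determinant are isolated. ∎

The waiting times involve only the vectors $r_k=\Pi_k(1,\dots,1)$ and $q_k=p_k(1,\dots,1)$.

**Proposition 2.3.** *The stationary waiting time of class $k$ satisfies*
$$
\mathbb E\,e^{-sW_k}=1-P_b+r_k\big(U_k(0)-U_{k-1}(s)\big)\big((\lambda_k-s)U_{k-1}(s)+\lambda_kB_k\big)^{-1}\mu \tag{6}
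$$
*for $\operatorname{Re}s>0$, any singularities being removable. The vectors $r_k$ follow from $r_K=\pi_0$, $r_{k-1}=r_k+q_k$ and*
$$
q_k=\Big[r_k\big(U_k(0)-U_{k-1}(0)\big)+\lambda_kP_b\mathbf 1^\top\Big]\big(U_{k-1}(0)+B_k+\mu\mathbf 1^\top\big)^{-1}. \tag{7}
$$

*Proof.* Let $p(s)$ be the value of $p_k$ at $z_k=1-s/\lambda_k$, with all other variables equal to one. Equation (5) becomes
$$
p(s)Q(s)=r_k\big(U_k(0)-U_{k-1}(s)\big),\qquad Q(s)=(1-s/\lambda_k)U_{k-1}(s)+B_k. \tag{8}
$$
When a class $k$ customer starts service, the class $k$ customers left waiting are those who arrived during the wait. These arrivals do not affect the length of the wait. As in the distributional form of Little's law [10], their number has generating function $\mathbb E\,e^{-\lambda_k(1-z_k)W_k}$. Counting class $k$ service starts per unit time, each weighted by $z_k$ to the number left behind, we get
$$
\lambda_k\,\mathbb E\,e^{-sW_k}=\lambda_k(1-P_b)+p(s)\mu,\qquad 0\le s\le\lambda_k. \tag{9}
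$$
With (8) and analytic continuation this gives (6).

At $s=0$, equations (8) and (9) specify $q_kQ(0)$ and $q_k\mu=\lambda_kP_b$. This gives (7), provided that $Q(0)+\mu\mathbf 1^\top$ is invertible. The generator $Q(0)$ has a single closed class, because from any configuration all servers can be filled with class $k$ customers in a fixed initial phase. Its stationary vector $\xi$ has $\xi\mu>0$, since services end. Suppose $x(Q(0)+\mu\mathbf 1^\top)=0$. Multiplying by $\mathbf 1$ gives $x\mu=0$. Then $xQ(0)=0$, so $x$ is a multiple of $\xi$, and therefore $x=0$. ∎

*Remark.* No $K$-dimensional array is needed to evaluate these formulas. Choose $\theta_0\ge\max_i|S_{ii}|$, and put $\theta_k=\theta_0+\lambda_1+\dots+\lambda_k$ and $x=1/(\theta_k+s)$. By uniformization, $G_k$ and $V_k=U_k+x^{-1}I$ are power series in $x$ with non-negative coefficients. They converge geometrically at $s=0$. Starting from $V_0=S+\theta_0I$, Lemma 2.1 reads
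$$
G_k=x(B_k+V_kG_k),\qquad V_k=\lambda_kG_k+V_{k-1}\big\langle x(I-\lambda_kxG_k)^{-1}\big\rangle .
$$
These equations give the first $N$ coefficients of all the series in a number of arithmetic operations that is polynomial in $K$, $N$ and the number of configurations.

### 2.1 First moment calculation

Let $v$ be the column whose $i$th entry is the total expected remaining service time of the customers in configuration $i$. The following extends Cobham's formula.

**Proposition 2.4.** *For every $k$,*
$$
(c-\sigma_k)\,\mathbb EW_k=r_{k-1}\Big(\frac{c-\sigma_{k-1}}2\,U_{k-1}''(0)\mathbf 1-U_{k-1}'(0)v\Big)-\frac{q_k(B_kv-\beta_k\mu)}{\lambda_k}. \tag{10}
$$

*Proof.* Write $U=U_{k-1}$ and $a=c-\sigma_{k-1}$, and evaluate all functions at $s=0$. Consider the expected remaining work of the customers in service and of the waiting customers of classes below $k$. Until $\tau_{k-1}$ it has bounded jumps and drift $-a$. Optional stopping gives
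$$
H_{k-1,l}\,v=v+\beta_l\mathbf 1+aH_{k-1,l}'\mathbf 1,\qquad l<k.
$$
Also $(S+B_k)v=-c\mathbf 1+\beta_k\mu$. Inserting both identities in (1) and (8),
$$
Qv=\beta_k\mu+aU'\mathbf 1. \tag{11}
$$
Since $Q'\mathbf 1=U'\mathbf 1+\mu/\lambda_k$, this says that $aQ'\mathbf 1=Qv+(c-\sigma_k)\mu/\lambda_k$. By (9) we have $\mathbb EW_k=-p'\mu/\lambda_k$, and so
$$
(c-\sigma_k)\,\mathbb EW_k=p'Qv-a\,p'Q'\mathbf 1 .
$$
Differentiating (8) once and twice, and using $Q\mathbf 1=0$, we find
$$
p'Q=-r_{k-1}U'+q_kU/\lambda_k,\qquad p'Q'\mathbf 1=-\tfrac12r_{k-1}U''\mathbf 1+q_kU'\mathbf 1/\lambda_k .
$$
Substitute these, and note that $Uv-aU'\mathbf 1=\beta_k\mu-B_kv$ by (11). ∎

### 2.2 Accumulating priorities

Now let a class $j$ customer who has waited for a time $t$ have priority $b_jt$, where $b_1>\dots>b_K>b_{K+1}=0$. A free server takes the customer with the largest priority. Put
$$
\omega_k=\sum_{j\le k}\lambda_j/b_j,\qquad \delta_k=b_k-b_{k+1}.
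$$
We compare this system with an *associated queue*, which has $c$ servers and static non-preemptive priorities. Its class $k$ arrives at rate $\omega_k\delta_k$. On entering service, a class $k$ customer receives a mark $j\le k$ with probability $\lambda_j/(b_j\omega_k)$, and is served like an original class $j$ customer.

Mark $j$ occurs at total rate $\sum_{k\ge j}\delta_k\lambda_j/b_j=\lambda_j$, so the load is again $\rho$. The service times are phase-type, so Theorem 2.2 applies. Quantities of the associated queue carry a hat.

**Theorem 2.5.** *Under accumulating priorities, the waiting time of class $j$ satisfies, for $0\le s\le\lambda_j$,*
$$
\mathbb E\,e^{-sW_j}=1-\hat P_b+\sum_{k\ge j}\frac{\hat p_k(z)\,\hat\mu}{b_j\omega_k},\qquad z_l=1-\frac{s}{b_j\omega_l}\quad(l\ge j). \tag{12}
$$

*Proof.* We start both queues empty and examine their arrival streams only as far as needed. For the accumulating queue this is the maximum priority process of Stanford, Taylor and Ziedins [25].

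At time $t$, let stream $j$ have been examined up to time $t_j$, in such a way that exactly the class $j$ customers who arrived by $t_j$ have started service. Put $M_j=b_j(t-t_j)$, $M_{K+1}=0$ and $Y_k=M_k-M_{k+1}$. While a server is idle, $t_j=t$ and $Y=0$. While all servers are busy, the $t_j$ stay fixed between completions, so $Y_k$ grows at rate $\delta_k$.

At a completion, lower a level $x$ from $M_1$ to zero, examining stream $j$ at time $t-x/b_j$ as soon as $x\le M_j$. The first arrival found has the largest priority. It starts service, and every $M_j$ is replaced by $\min(M_j,x)$. If none is found, the server becomes idle.

Each stream is read forward in time. By lack of memory, the unread parts are always independent Poisson streams. For $M_{k+1}<x<M_k$, class $j\le k$ is found at rate $\lambda_j/b_j$ per unit of level. So the search empties $Y_1,Y_2,\dots$ in turn. It stops at rate $\omega_k$ per unit removed from $Y_k$, and then yields class $j$ with probability $\lambda_j/(b_j\omega_k)$. The customer found has waited $(Y_1+\dots+Y_K)/b_j$, where $Y$ is taken just after the search.

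In the associated queue, put $Y_k=\delta_k(t-\hat t_k)$, where stream $k$ has been examined up to $\hat t_k$. At a completion, read the streams $1,2,\dots$ in turn, each up to the present, until an arrival is found. Arrivals in stream $k$ occur at rate $\omega_k$ per unit of $Y_k$. While a server is idle, mark $j$ arrives at rate $\lambda_j$. Hence $Y$, the marks and the services evolve by the same rules in both queues, and have the same joint law.

Given what has been examined, the numbers $N_l$ waiting in the associated queue are independent Poisson variables with means $\omega_lY_l$. Just after a start with mark $j$ we have $Y_l=0$ for $l<j$. With $z$ as in (12), the conditional expectation of $\prod_{l\ge j}z_l^{N_l}$ is thus $\exp(-s\sum_lY_l/b_j)$.

It follows that $\lambda_j\mathbb E\,e^{-sW_j}$ is the long-run rate of starts with mark $j$ in the associated queue, each weighted by $z^N$. Undelayed starts contribute $\lambda_j(1-\hat P_b)$. Delayed starts of class $k$ contribute $\lambda_j\hat p_k(z)\hat\mu/(b_j\omega_k)$. ∎

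On the line $z=z(s)$ in (12) we have $\hat s_{l-1}=sb_l/b_j$. The matrices inverted in (3) are again asymptotic to positive multiples of $s^2I$, so (3) evaluates (12) for all but isolated $s$.

### 2.3 Analytical example

As a check, let all service times be exponential with rate $\mu/c$. The full configurations can then be merged into one, so that $S=-\mu$, $B_k=\mu$ and $v=c^2/\mu$.

Lemma 2.1 gives $U_k=-\mu/g_k$, where $g_0(s)=\mu/(\mu+s)$ and $g_k(s)=g_{k-1}(s+\lambda_k-\lambda_kg_k(s))$. Thus $g_k$ is the busy period transform of the $M/M/1$ queue with arrival rate $\Lambda_k=\lambda_1+\dots+\lambda_k$. Moreover $q_k=\lambda_kP_b/\mu$ and $r_k=P_b(1-\Lambda_k/\mu)$. Equations (6) and (10) reduce to
$$
\mathbb E\,e^{-sW_k}=1-P_b+P_b\,\frac{(\mu-\Lambda_k)(1-g_{k-1}(s))}{s-\lambda_k+\lambda_kg_{k-1}(s)},\qquad
\mathbb EW_k=\frac{P_b\,\mu}{(\mu-\Lambda_{k-1})(\mu-\Lambda_k)} .
$$
These are the classical results for a common service rate [2, 3]. In this case (4) is a scalar product formula of the kind found in [28].

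## 3 Model with preemption and feedback

Customers now arrive one at a time, according to a marked Markovian arrival process with a finite irreducible phase process. The mark gives the initial *type*. A type $k$ customer needs one service stage, with a phase-type distribution depending on $k$. The customer then becomes type $l$ with probability $P_{kl}$, or leaves. The matrix $P$ is transient. The mean total service $\rho$ brought in per unit time satisfies $\rho<c$.

Customers are ranked by type, smallest first, and within a type by their time of arrival to the system. Each type is either *protected* or *preemptible*. A protected stage, once begun, keeps its server until it ends. The other servers always work on the best-ranked of the remaining customers, and interrupted stages are resumed later. We assume that

> (A) every preemptible type either has an exponential stage or is entered only by external arrivals.

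Three cases are of particular interest.

- With $P=0$, we obtain any mixture of preemptive and non-preemptive classes with phase-type service. This includes the model of [8].
- With all types protected, we obtain Klimov's model with $c$ servers.
- With all types exponential and preemptible, the types are the phases of phase-type jobs. They are observed by the scheduler and served in any fixed order, such as the order of their Gittins indices.

With feedback or Markovian arrivals, the low-priority customers created during an excursion are no longer independent of it. The variables $z_l$ then cannot be collected in one argument $s_k$, and we use the following more general structure.

A *priority chain* has states $(i,n)\in E\times\mathbb N_0^K$. The *control* $i$ ranges over a set $E$ of $m$ elements, and $n_k$ is the content of *buffer* $k$. The *head* of $n\ne0$ is the least $k$ with $n_k>0$. The steps are
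$$
\begin{aligned}
(i,n)&\to(j,\,n-e_k+a)&&\text{with weight }A_k(a)_{ij},\text{ if the head is }k,\\
(i,0)&\to(j,a)&&\text{with weight }A_0(a)_{ij},
\end{aligned}
$$
where $a$ ranges over a finite subset of $\mathbb N_0^K$. The weights are polynomials without constant term in finitely many variables $w$, with non-negative coefficients in a field $\mathbb F\subset\mathbb R$. The weight of a path is the product of the weights of its steps.

To follow a *tagged* customer, we label each customer as old, tagged or new, according to arrival before, with or after the tagged one. The same distinction is used for one server in [20]. The next lemma is proved in Appendix A.

**Lemma 3.1.** *Under (A), the uniformized queue has the transition structure of a priority chain with $K$ buffers. With a tagged customer it has that of a priority chain with $3K$ buffers, one for each type and label.*

Let $\Phi(n)_{ij}$ be the total weight of the paths from $(i,n)$ that first reach the set $\{n=0\}$ at $(j,0)$. This is a formal power series in $w$. We compute it by emptying the buffers in order.

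Let $\mathcal R_k=\mathbb F[z_{k+1},\dots,z_K][[w]]$. Stop the paths from $(i,n)$ when the buffers $1,\dots,k$ are first all empty, and multiply the weight of a path that stops at $(j,n')$ by $z^{n'}$. Summing these weights defines the $(i,j)$ entry of a matrix $\Phi_k(n)$ over $\mathcal R_k$. Thus $\Phi_0(n)=z^nI$ and $\Phi_K(n)=\Phi(n)$. Put $G_k=\Phi_k(e_k)$.

**Lemma 3.2.** *With $\Phi_{k-1}(n)$ regarded as a series in $z_k$,*
$$
\Phi_k(n)=\Phi_{k-1}(n)\langle G_k\rangle,\qquad G_k=\sum_aA_k(a)\,\Phi_k(a). \tag{13}
$$

*Proof.* The second identity is a decomposition at the first step.

For the first, call a state *clear* if its buffers $1,\dots,k-1$ are empty. Cut a path at its first clear state, where $n_k=h$, say. Buffer $k$ decreases only from clear states, and by at most one. So if $h\ge1$, the first later clear state with $n_k<h$ has $n_k=h-1$.

Along this piece of the path the head is at most $k$. The piece is therefore a translate, with the same weight, of a path counted by $G_k$, and every such translate can occur. The rest of the path consists of $h-1$ further pieces of this kind. The additions to the buffers above $k$ add up over the pieces, so $z_k^h$ is replaced by a right factor $G_k^h$. ∎

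The identities (13) are nested functional equations, and in general the $G_k$ do not commute. We now turn them into finitely many polynomial equations.

Let $Y$ be a matrix indexed by $E^K$. For words $\mathbf i,\mathbf j\in E^k$, let $Y[\mathbf i;\mathbf j]$ be the block of order $m^{K-k}$ obtained by fixing the first $k$ row and column coordinates. Define a matrix $\operatorname{tr}_kY$ of order $m^{K-k+1}$ by its blocks,
$$
(\operatorname{tr}_kY)[i_0;i_k]=\sum_{i_1,\dots,i_{k-1}\in E}Y[\,i_0i_1\cdots i_{k-1};\ i_1i_2\cdots i_k\,].
$$
In particular $\operatorname{tr}_1Y=Y$. The operation $\operatorname{tr}_K$ sends a tensor product of $K$ matrices of order $m$ to their ordinary product.

Given matrices $X_k$ of order $m^{K-k+1}$, write
$$
Z_k=I_{m^{k-1}}\otimes X_k,\qquad Z^n=Z_1^{n_1}\cdots Z_K^{n_K}.
$$

**Theorem 3.3.** *The polynomial system*
$$
X_k=\sum_a\big(A_k(a)\otimes I_{m^{K-k}}\big)\operatorname{tr}_k(Z^a),\qquad k=1,\dots,K, \tag{14}
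$$
*has a unique solution in formal power series in $w$. Iteration from $X=0$ increases to this solution, and its entries are algebraic over $\mathbb F(w)$. The corresponding matrices $Z_1,\dots,Z_K$ commute, and*
$$
\Phi(n)=\operatorname{tr}_K(Z^n)\qquad\text{for all }n. \tag{15}
$$

*Proof.* We construct $\mathbb F[[w]]$-algebra homomorphisms $\varepsilon_k$ from $\mathcal R_k$ to the matrices of order $m^{K-k}$ over $\mathbb F[[w]]$. Let $\varepsilon_K$ be the identity, and suppose that $\varepsilon_k$ is given. For $f=\sum_hf_hz_k^h\in\mathcal R_{k-1}$, the matrix $f(G_k)=\sum_hf_hG_k^h$ has entries in $\mathcal R_k$. Define
$$
\varepsilon_{k-1}(f)[i;j]=\varepsilon_k\big(f(G_k)_{ij}\big).
$$
The map $f\mapsto f(G_k)$ is a homomorphism because $\mathcal R_k$ is commutative. Applying $\varepsilon_k$ entrywise also preserves sums and products of matrices. Hence $\varepsilon_{k-1}$ is a homomorphism.

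Put $X_k=\varepsilon_{k-1}(z_k)$, so that $X_k[i;j]=\varepsilon_k((G_k)_{ij})$. If $f$ does not involve $z_k$, then $\varepsilon_{k-1}(f)=I_m\otimes\varepsilon_k(f)$. Therefore $\varepsilon_0(z_k)=Z_k$. It follows that the $Z_k$ commute and that $\varepsilon_0(z^n)=Z^n$.

We claim that, for $1\le k\le K$,
$$
\varepsilon_k\big(\Phi_k(n)_{i_0i_k}\big)=(\operatorname{tr}_kZ^n)[i_0;i_k]. \tag{16}
$$
Write $f_{ij}=\Phi_{k-1}(n)_{ij}$. The first identity in (13) says that $\Phi_k(n)_{i_0i_k}=\sum_j\big(f_{i_0j}(G_k)\big)_{ji_k}$. Applying $\varepsilon_k$ gives
$$
\varepsilon_k\big(\Phi_k(n)_{i_0i_k}\big)=\sum_j\varepsilon_{k-1}(f_{i_0j})[j;i_k].
$$
For $k=1$ we have $f_{i_0j}=z^n1\{i_0=j\}$, and the right side is $Z^n[i_0;i_1]$. For $k>1$, insert (16) for $k-1$ and rename $j$ as $i_{k-1}$. The right side becomes $\sum Z^n[i_0\cdots i_{k-1};i_1\cdots i_k]$, summed over $i_1,\dots,i_{k-1}$. This proves (16).

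The case $k=K$ of (16) is (15). Applying $\varepsilon_k$ to the second identity in (13) shows that $X$ solves (14).

Write (14) as $X=\mathcal F(w,X)$. Since the weights have no constant term, the terms of degree $d$ in $\mathcal F(w,X)$ depend only on the terms of $X$ of degree less than $d$. This gives uniqueness and convergence of the iteration. The convergence is monotone because $\mathcal F$ has non-negative coefficients.

Finally, $I-\partial\mathcal F/\partial X$, evaluated at the solution, has constant term $I$ and is thus invertible. So every derivation of the field $\mathbb F(w,X)$ that vanishes on $\mathbb F(w)$ also vanishes on the entries of $X$. A finitely generated field extension with no non-zero derivation is algebraic [15, Ch. VIII, §5]. ∎

For $K=1$, (14) is Neuts's equation $X=\sum_aA_1(a)X^a$.

We return to the queue. Let $\mathbb F$ be the field generated by its rates and probabilities, and uniformize at an integer rate $\theta$ larger than every total transition rate. Let $(o,0)$ be the state in which the system is empty and the arrival process is in a fixed phase. A *cycle* is the part of a path between successive visits to $(o,0)$. We build two priority chains, each with an extra control $\dagger$ and with no steps out of $(\dagger,0)$.

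*The queue-length chain* has variables $u,y_1,\dots,y_K$.

- Each step of the queue has weight $u$ times its probability.
- From each state $(i,n)$ of the queue there is an additional step to $(\dagger,n)$. Its weight is $u\,y^{\nu(i)}$, where $\nu(i)$ counts by type the customers recorded in the control $i$.
- In control $\dagger$, each step removes one customer from the head buffer $k$ and has weight $uy_k$.

*The sojourn chain* has variables $u,y$ and $3K$ buffers. Fix an initial type with positive arrival rate.

- At first all customers are labelled old, and each step has weight $u$ times its probability.
- In this first part, every arrival step of the chosen type has a copy of the same weight, in which the arrival is tagged. The control records that tagging has occurred.
- After tagging, each step has weight $y$ times its probability. The step in which the tagged customer leaves leads to control $\dagger$.
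- In control $\dagger$, each step removes one customer from the head buffer and has weight $u$.

For either chain, solve (14) and form the finite matrix
$$
C=\sum_aA_0(a)\,\Phi(a),
$$
with $\Phi$ given by (15). Let $C^\circ$ be $C$ with column $o$ replaced by zeros, and put
$$
\Gamma(u,y)=\big((I-C^\circ)^{-1}\big)_{o\dagger},\qquad \Gamma(y)=\lim_{u\uparrow1}\Gamma(u,y). \tag{17}
$$
We write $\Gamma_N$ and $\Gamma_T$ for the functions belonging to the two chains.

**Theorem 3.4.** *Assume (A) and $\rho<c$. Let $N$ be the stationary vector of the numbers of customers of each type in the system, and let $T$ be the stationary sojourn time for the chosen initial type. Then*
$$
\mathbb E\,y^N=\frac{\Gamma_N(y)}{\Gamma_N(1,\dots,1)},\qquad
\mathbb E\,e^{-sT}=\frac{\Gamma_T\big(\theta/(\theta+s)\big)}{\Gamma_T(1)}. \tag{18}
$$
*These transforms are algebraic over $\mathbb F(y)$ and $\mathbb F(s)$, respectively. All moments of $N$ and $T$ are algebraic over $\mathbb F$.*

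*Proof.* The matrix $C$ gives the weights of the paths between successive visits to $\{n=0\}$. So $\Gamma(u,y)$ is the total weight of the paths from $(o,0)$ to $(\dagger,0)$ that do not return to $(o,0)$.

In the queue-length chain, such a path is an initial part of a cycle, followed by a forced sequence of steps that records the current population. Let $\tau$ be the number of steps in a cycle. Then
$$
\Gamma_N(y)=\mathbb E\sum_{t=0}^{\tau-1}y^{N(t)} .
$$
In the sojourn chain, such a path selects one arrival in a cycle and follows it until it leaves. Hence
$$
\Gamma_T(y)=\mathbb E\sum y^{L},
$$
where the sum runs over the arrivals of the chosen type in a cycle, and $L$ is the number of steps after the arrival, up to and including the departure.

Both series are at most $\mathbb E\tau<\infty$ when the variables lie in $[0,1]$. The renewal-reward theorem gives the first formula in (18), and shows that $\Gamma_T(y)/\Gamma_T(1)$ is the stationary generating function of $L$. The times between steps are exponential with rate $\theta$, and independent of each other and of the path. This gives the second formula.

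By Theorem 3.3, $\Gamma(u,y)$ satisfies an equation $\Psi(u,y,\Gamma)=0$ with a non-zero polynomial $\Psi$ over $\mathbb F$. Dividing by a power of $1-u$, we may assume that $\Psi(1,\cdot,\cdot)\not\equiv0$. The series converges absolutely at $u=1$, so $\Psi(1,y,\Gamma(y))=0$ for all $y$ in the unit cube. A non-zero polynomial in $y$ alone cannot vanish there. Hence $\Gamma(y)$ is algebraic over $\mathbb F(y)$.

Derivatives of algebraic functions are algebraic, and all derivatives of $\Gamma(y)$ are continuous on the cube by Lemma A.1. Applying the preceding argument to one variable at a time shows that their values at $y=(1,\dots,1)$ are algebraic over $\mathbb F$. This covers the denominators in (18) and the moments. ∎

*Remark.* In the model of Section 2, the sojourn time is the waiting time plus an independent phase-type service time. So the transforms (6) are algebraic too.

### 3.1 Tail of the sojourn time

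**Proposition 3.5.** *Under the assumptions of Theorem 3.4 there are constants $C_0,\gamma>0$ and a rational number $\alpha$ such that*
$$
\mathbb P(T>t)\sim C_0\,t^{\alpha}e^{-\gamma t}\qquad\text{as }t\to\infty .
$$

*Proof.* The function $g(y)=\sum_n\mathbb P(L>n)y^n=(1-\mathbb Ey^L)/(1-y)$ is algebraic. Let $R$ be its radius of convergence. For $y\ge1$ we have $\Gamma_T(y)\le\mathbb E[\tau y^\tau]$, so $R>1$ by Lemma A.1. Each uniformized step is fictitious with probability bounded away from zero, so $R<\infty$. By Pringsheim's theorem, $g$ is singular at $R$.

Since $\mathbb P(T>t)=e^{-\theta t}\sum_n\mathbb P(L>n)(\theta t)^n/n!$, termwise integration gives
$$
\mathbb P(T>t)=\frac1{2\pi\mathrm i}\oint\frac{e^{st}}{\theta+s}\,g\Big(\frac{\theta}{\theta+s}\Big)\,ds,
$$
where the contour surrounds the disc $|\theta+s|\le\theta/R$. The integrand is analytic outside this disc. The disc has a unique rightmost point $-\gamma=-\theta(1-1/R)$, and the integrand is singular there.

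The algebraic factor of the integrand has a convergent Puiseux expansion in a neighbourhood of $-\gamma$ slit to the left [4, Ch. VII]. Because $-\gamma$ is singular, some exponent with a non-zero coefficient is not a non-negative integer. Let $\kappa\in\mathbb Q$ be the least such exponent.

Deform the contour into a loop around the slit and a remainder in $\operatorname{Re}s\le-\gamma-\delta$, for some $\delta>0$. The remainder and the analytic part of the expansion contribute $O(e^{-(\gamma+\delta)t})$. By Hankel's formula and Watson's lemma, the loop contributes a non-zero constant times $t^{-\kappa-1}e^{-\gamma t}(1+o(1))$. The constant is positive because the left side is a probability. ∎

## 4 Conclusions

We have obtained exact transforms for multi-server priority queues with any number of classes and class-dependent phase-type service. For non-preemptive priorities with Poisson input, the solution is a matrix product built from functions of one variable, and it also solves the accumulating priority queue. With preemption, feedback and Markovian input, the solution comes from the finite system (14), and the transforms are algebraic.

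The matrices in (14) grow exponentially with the number of buffers. It remains open whether the model with feedback can be evaluated at a cost polynomial in $K$ for fixed $c$. Service times that are not phase-type are also outside the scope of the method.

## A Technical proofs

*Proof of Lemma 2.1.* Start with $h$ waiting customers of class $k$ and none of a smaller class. A class $k$ service starts only when no smaller class is waiting. So the passage to $\tau_k$ splits at the successive first times at which $n_k$ equals $h-1,\dots,0$. By the strong Markov property its transform is $G_k(s)^h$.

Now start from $e_l$ with $l<k$. The discounted probability that $h$ class $k$ customers wait at $\tau_{k-1}$ is the coefficient of $z^h$ in $H_{k-1,l}(s+\lambda_k(1-z))$. Hence $H_{k,l}(s)$ is the matrix generating function of this series at $G_k(s)$. Substituting in (1) gives $U_k(s)=F\langle G_k(s)\rangle$.

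Kill the process at rate $s$ and observe it only while no class below $k$ is waiting. With $n_k\ge1$ as the level, this is an $M/G/1$-type chain. Its generator has the block $B_k$ for one level down and $F_h$ for $h\ge0$ levels up, and $G_k(s)$ is its first passage matrix. Uniformizing at a large rate $\theta$ and conditioning on the first step shows that $G_k(s)$ solves
$$
G=\theta^{-1}\Big(B_k+(\theta I+F_0)G+\sum_{h\ge1}F_hG^{h+1}\Big),
$$
which is (2). All coefficients are non-negative. By induction on $r$, any non-negative solution dominates the matrix of probabilities of a passage within $r$ steps. Letting $r\to\infty$ proves minimality. ∎

*Proof of Lemma 3.1.* We treat the tagged case. The other case follows by labelling all customers old. Order the $3K$ pairs (type, label) by type, and within a type as old, tagged, new. This order agrees with the ranking of the customers.

Call a preemptible type *special* if its stage is not exponential. By (A), customers join a special type in the order of their arrival. At most $c$ customers of such a type have begun their stage. Indeed, when the youngest of them was last served, all the older ones were present and were served too.

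Let the control record the arrival phase, and the type, label and phase of every customer who is in service or is an interrupted customer of a special type. Customers of the same special type are listed in order of arrival. The control takes finitely many values.

All other customers are counted in the buffers. They have either not begun their stage or have an exponential stage, so they need no phase. Ties in type and label are thus either resolved by the control or occur between interchangeable customers. Within a special type, those who have begun precede those in the buffer.

Two properties hold at all times. If someone waits, then all servers are busy. Every waiting customer ranks behind every preemptible customer in service. Consider the possible events.

- A change of service phase, or of arrival phase without an arrival, affects only the control.
- An arriving customer takes an idle server if there is one. Otherwise the arrival displaces the worst-ranked preemptible customer in service if that customer has a larger type, and waits if there is no such customer. This is decided by the control, and no buffer decreases.
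- At the end of a stage one server is freed. By the second property, no waiting customer displaces anyone else. The freed server goes to the best among the customer who has just changed type, the interrupted customers in the control, and a customer of the head buffer. This is decided by the control and the head. Only the head buffer can decrease, and by at most one.

The rates of these events depend only on the control. So the uniformized steps have the required form. A step that leaves the head buffer $k$ untouched is encoded by including $e_k$ in $a$. Pairs of a control and a head that never occur are given zero weights. ∎

**Lemma A.1.** *In the models of Sections 2 and 3, let $\rho<c$. From every state, the time to reach $(o,0)$ has a finite exponential moment, and so does the return time. There is a unique stationary distribution, and under it the mean number of busy servers is $\rho$.*

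*Proof.* Let $D$ be the generator of the arrival phase. Let $d$ be the column of mean service brought in per unit time in each arrival phase. Since $D$ is irreducible and $d$ has stationary mean $\rho$, there is a vector $h\ge0$ with $Dh=\rho\mathbf 1-d$.

Let $V$ be the total expected remaining service of all customers present, plus the entry of $h$ for the current arrival phase. The drift of $V$ is $\rho$ minus the number of busy servers. It equals $\rho-c<0$ outside a finite set.

The jumps of $V$ and the transition rates are bounded. So for small $\epsilon>0$ there is a $\delta>0$ such that the drift of $e^{\epsilon V}$ is at most $-\delta e^{\epsilon V}$ outside that set. The state $(o,0)$ can be reached from every state. The geometric drift criterion [17, Ch. 15] now gives the exponential moments, and a unique stationary distribution under which $V$ is integrable. The stationary mean drift of $V$ is then zero, which is the last assertion. ∎
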